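\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\BB}{\mathcal{B}^{\alpha}}
\newcommand{\Bh}{B^{\alpha}_{\infty,\infty}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\allowdisplaybreaks
\title{Gagliardo--Nirenberg inequalities on manifolds: optimal exponent and exact hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Badr's symmetrization inequality with the optimal exponent and without its two pseudo-Poincar\'e hypotheses. We also characterize the complete manifolds that satisfy Ledoux's inequality, the Besov norm being defined by the resolvent. Finally, we show that pseudo-Poincar\'e inequalities do not interpolate.
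\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a complete, connected, non-compact Riemannian manifold with measure $\mu$ and heat semigroup $P_t=e^{t\Delta}$. For $\alpha<0$ put
$$
\|f\|_{\Bh}=\sup_{t>0}t^{-\frac\alpha2}\|P_tf\|_\infty,\qquad \theta=\frac{|\alpha|}{1+|\alpha|}.
$$
Extending Euclidean results of Cohen--Meyer--Oru \cite{CMO} and Cohen--DeVore--Petrushev--Xu \cite{CDPX}, Ledoux \cite{L} derived the inequality
\begin{equation}\label{led}
\|f\|_{p/\theta}\le C\|\nabla f\|_p^{\theta}\,\|f\|_{\Bh}^{1-\theta}
\end{equation}
from the pseudo-Poincar\'e inequality with the same exponent $p\in[1,\infty)$:
\begin{equation*}\tag{$P'_p$}
\|h-P_th\|_p\le C\sqrt t\,\|\nabla h\|_p,\qquad h\in C_0^\infty,\ t>0.
\end{equation*}
For later versions in other geometries, see \cite{BK,BS,Ch}. The gradient estimate of Coulhon--Duong \cite{CD} gives, by duality, $(P'_p)$ and hence \eqref{led} on every $M$ when $2\le p<\infty$. For $1<p<2$, $(P'_p)$ follows from the reverse Riesz inequality. The latter is known under various geometric assumptions (see \cite{DR,He}) and is false in general \cite{CCFR}.

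Mart\'in--Milman \cite{MM} found a pointwise form of \eqref{led} in $\mathbb R^n$, in terms of rearrangements. Kolyada--P\'erez L\'azaro \cite{KP} obtained Euclidean versions in Lorentz spaces. Badr \cite[Theorem 1.1]{B} carried the pointwise form to manifolds:
\begin{equation}\label{badr}
|f|^{q**\frac1q}(s)\le C\big(|\nabla f|^{q**\frac1q}(s)\big)^{\theta}\,\|f\|_{\Bh}^{1-\theta},\qquad s>0.
\end{equation}
Here $f^*$ is the decreasing rearrangement, $f^{**}(s)=\frac1s\int_0^sf^*$, and $|f|^{q**\frac1q}=((|f|^q)^{**})^{1/q}$. Her theorem has four hypotheses: the doubling property $(D)$, the Poincar\'e inequality $(P_q)$, $(P'_q)$, and $(P'_\infty)$, the last being required for bounded Lipschitz functions. Under them she deduced \eqref{led} for all $p\ge q$. She also pointed out that it was unknown whether the inequalities $(P'_p)$ interpolate.

We strengthen \eqref{badr} and examine which hypotheses it needs. Throughout, $1\le q<\infty$ and
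$$l=q/\theta=q+q/|\alpha|.$$
Let $\FF_q$ be the class of real, weakly differentiable $f$ such that $f,|\nabla f|\in L_q+L_\infty$ and $\mu(|f|>u)<\infty$ for all $u>0$. It contains the functions of \cite[Theorem 1.1]{B} and every Sobolev space $W^1_p$ with $q\le p<\infty$. With $m$ the least integer greater than $|\alpha|/2$, set
$$
\|f\|_{\BB}=\sup_{t>0}t^{-\frac\alpha2}\|(I-t\Delta)^{-m}f\|_\infty .
$$
Always $\|f\|_{\BB}\le C_\alpha\|f\|_{\Bh}$, so \emph{every inequality that we prove with $\BB$ also holds with $\Bh$}. The two norms are equivalent under $(D)$ and the Gaussian upper bound $(UE)$ for the heat kernel.

\begin{thm}\label{T1}
Assume that $M$ satisfies $(D)$ and $(P_q)$, and let $\alpha<0$. Then for all $f\in\FF_q\cap\BB$ and $s>0$,
\begin{equation}\label{main}
|f|^{l**\frac1l}(s)\le C\big(|\nabla f|^{q**\frac1q}(s)\big)^{\theta}\,\|f\|_{\BB}^{1-\theta}.
\end{equation}
\end{thm}

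Both pseudo-Poincar\'e hypotheses have been removed, and the exponent on the left has risen from $q$ to $l$. No larger exponent is possible on any manifold. Indeed, a non-zero $f=\Delta^m\phi$ with $\phi\in C_0^\infty$ belongs to $\BB$, and for it the right-hand side is $O(s^{-1/l})$ as $s\to\infty$.

On a general manifold the relevant condition is the following \emph{weak pseudo-Poincar\'e inequality}: for every $\eps>0$ there is $C_\eps$ such that
\begin{equation*}\tag{$W_q$}
\|h-P_th\|_q\le\eps\|h\|_q+C_\eps\sqrt t\,\|\nabla h\|_q,\qquad h\in C_0^\infty,\ t>0.
\end{equation*}
For $1\le r<\infty$ put
$$
\GG_{q,r}f(s)=\Big(\int_s^\infty\big(|\nabla f|^{q**\frac1q}(\sigma)\big)^r\,\frac{d\sigma}\sigma\Big)^{1/r},\qquad \GG_{q,\infty}f(s)=|\nabla f|^{q**\frac1q}(s),
$$
and consider the inequalities
\begin{equation*}\tag{$S_{q,r}$}
|f|^{l**\frac1l}(s)\le C\,\big(\GG_{q,r}f(s)\big)^{\theta}\,\|f\|_{\BB}^{1-\theta},\qquad f\in\FF_q\cap\BB,\ s>0 .
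\end{equation*}
They become stronger as $r$ grows, and $(S_{q,\infty})$ is \eqref{main}.

\begin{thm}\label{T2}
For every $M$ and every $1\le q<\infty$, the following are equivalent.
\begin{itemize}
\item[(i)] $M$ satisfies $(W_q)$.
\item[(ii)] $(S_{q,1})$ holds for every $\alpha<0$.
\item[(iii)] For all $q\le p<\infty$ and $\alpha<0$, one has $\|f\|_{p/\theta}\le C\|\nabla f\|_p^\theta\|f\|_{\BB}^{1-\theta}$ on $\FF_p\cap\BB$.
\item[(iv)] For some $\alpha<0$, one has $\sup_{u>0}u^l\mu(|f|>u)\le C\|\nabla f\|_q^q\|f\|_{\BB}^{l-q}$ on $\FF_q\cap\BB$.
\end{itemize}
These conditions are invariant under bi-Lipschitz changes of the metric.
\end{thm}

In particular, $(P'_q)$ alone implies \eqref{led} for all $p\ge q$. This removes three of the four hypotheses of \cite[Theorem 1.2]{B}. Under Gaussian upper bounds we characterize the original inequalities themselves.

\begin{cor}\label{C}
Assume $(D)$ and $(UE)$, and fix $\alpha<0$. Then each of \eqref{led} with $p=q$, \eqref{badr} and \eqref{main}, required on $\FF_q\cap\Bh$, is equivalent to $(W_q)$. All three hold if $q\ge2$.
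\end{cor}

For $q\ge2$ there is a symmetrization inequality with no hypothesis at all.

\begin{thm}\label{T3}
If $q\ge2$, then $(S_{q,2})$ holds on every $M$, with $C$ depending only on $q$ and $\alpha$.
\end{thm}

The last theorem shows the limits of these statements.

\begin{thm}\label{T4}
\begin{itemize}
\item[(a)] There is a complete $3$-manifold satisfying $(P'_p)$ for all $2\le p\le\infty$ on which, for every $q$ and $\alpha$, both \eqref{badr} and $(S_{q,r})$, $r>2$, fail.
\item[(b)] There is a complete surface satisfying $(D)$, $(UE)$, $(P'_1)$ and $(P'_p)$ for all $2\le p\le\infty$, on which $(P'_p)$ fails for every $1<p<2$.
\item[(c)] There is a complete surface on which $(W_q)$ fails for every $q<2$.
\end{itemize}
\end{thm}

By (a), the exponent $r=2$ in Theorem \ref{T3} is optimal, and the pair $(D)$, $(P_q)$ cannot be deleted from Badr's theorem. By (c), the range $q\ge2$ in Theorem \ref{T3} is optimal. By (b), pseudo-Poincar\'e inequalities do not interpolate. On the surface in (b), Corollary \ref{C} gives \eqref{led} and \eqref{main} for all exponents, although neither \cite{L} nor \cite{B} applies for $1<p<2$.

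We leave two points open. We do not determine the best $r$ in Theorem \ref{T2}(ii) when $q<2$. We also do not characterize \eqref{main} outside the class of Corollary \ref{C}.

From \cite{L} we take the truncation of $f$ at a large multiple of the level, and the absorption of the resulting error. Dyadic truncations are used as in \cite{BCLS}, and truncations at the levels $f^*(2^js)$ as in \cite{KP}. De Giorgi's iteration takes the place of the interpolation of Sobolev spaces used in \cite{B,MM}.

Section 2 contains the definitions and the basic properties of $(W_q)$. In Section 3 we pass from symmetrization to Ledoux's inequality, and from there to $(W_q)$. Theorems \ref{T1} and \ref{T2} and Corollary \ref{C} are proved in Section 4, Theorem \ref{T3} in Section 5, and Theorem \ref{T4} in Section 6.

\section{Preliminaries}

Since $M$ is complete, $C_0^\infty$ is dense in $W^1_q$. Hence $(W_q)$, $(P_q)$ and $(P'_q)$ extend to $W^1_q$. We often use that $\int_E|g|\,d\mu\le\sigma g^{**}(\sigma)$ when $\mu(E)\le\sigma$. As $g^{**}(\sigma)$ decreases and $\sigma g^{**}(\sigma)$ increases, we have, with absolute constants,
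\begin{equation}\label{disc}
\GG_{q,r}f(s)\sim\big\|\big(|\nabla f|^{q**\frac1q}(2^js)\big)_{j\ge0}\big\|_{\ell_r}.
\end{equation}
For $a<b$ and $u>0$ we write
$$
\varphi_{a,b}(v)=\min\Big(\frac{(v-a)_+}{b-a},1\Big),\qquad f_u=\operatorname{sgn}(f)\,(|f|-u)_+ .
$$

\subsection{Doubling, Poincar\'e inequalities and Gaussian bounds}
The conditions of the introduction are the following. They are required for all balls $B$, of radius $R$, all $f\in C_0^\infty$, all $x,y\in M$ and all $t>0$; $f_B$ is the mean of $f$ on $B$.
\begin{gather*}
\mu(2B)\le C_d\,\mu(B),\tag{$D$}\\
\int_B|f-f_B|^q\,d\mu\le CR^q\int_B|\nabla f|^q\,d\mu,\tag{$P_q$}\\
p_t(x,y)\le\frac{C}{\mu(B(x,\sqrt t))}\,e^{-c\,d(x,y)^2/t}.\tag{$UE$}
\end{gather*}
Under $(D)$, for each $R$ we can cover $M$ by balls of radius $R$ whose dilates by any fixed factor have overlap bounded independently of $R$.

\subsection{Besov norms}
Put $J_t=(I-t\Delta)^{-1}$ and
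\begin{equation}\label{At}
A_t=J_t^m=\frac1{(m-1)!}\int_0^\infty\tau^{m-1}e^{-\tau}P_{t\tau}\,d\tau .
\end{equation}
These operators are positive contractions on every $L_p$.

\begin{lem}\label{norms}
We have $\|f\|_{\BB}\le C_\alpha\|f\|_{\Bh}$. Under $(D)$ and $(UE)$ the two norms are equivalent.
\end{lem}
\begin{proof}
The inequality follows from \eqref{At}, since $m>|\alpha|/2$. Under $(D)$ and $(UE)$, each $t^k|\partial_t^kp_t|$ satisfies a bound of the form $(UE)$; see \cite{Da}. Hence $(I-t\Delta)^mP_t$ is bounded on $L_\infty$, uniformly in $t$. It remains to write $P_tf=(I-t\Delta)^mP_t\,A_tf$.
\end{proof}

\subsection{The weak pseudo-Poincar\'e inequality}
For $h\in L_2$ let
$$
K_t(h)=\inf_{g\in W^1_2}\big(\|h-g\|_2^2+t\|\nabla g\|_2^2\big)=\langle h-J_th,h\rangle .
$$
The infimum is attained at $g=J_th$. By the spectral theorem,
\begin{equation}\label{spec}
\|h-P_th\|_2^2\le2K_t(h),\qquad \|h-A_th\|_2^2\le mK_t(h),\qquad K_t(h)\le\langle h-P_th,h\rangle .
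\end{equation}
Let $\HH_q$ be the set of $h\in W^1_q$ with $0\le h\le1$ and $\mu(h>0)<\infty$.

\begin{lem}\label{restr}
$(W_q)$ holds if and only if for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{R}
K_t(h)\le\eps\,\mu(h>0)+C_\eps t^{q/2}\|\nabla h\|_q^q,\qquad h\in\HH_q,\ t>0 .
\end{equation}
\end{lem}
\begin{proof}
For $h\in\HH_q$, \eqref{spec} gives $K_t(h)\le\|h-P_th\|_q\,\mu(h>0)^{1-1/q}$. So $(W_q)$ and Young's inequality give \eqref{R}.

Conversely, assume \eqref{R}. It suffices to prove $(W_q)$ for $0\le h\in W^1_q$. Write $h=\sum_{k\in\mathbb Z}2^kh_k$ with $h_k=\varphi_{2^k,2^{k+1}}(h)$. Put $e=(h-P_th)_+$ and $e_k=(h_k-P_th_k)_+\le1$, so that $e\le\sum2^ke_k$. The terms with $2^k\le e/4$ add up to at most $e/2$. Therefore
$$e^q\le4^q\sum_k2^{kq}e_k.$$
For $\eta>0$ we have $e_k\le\eta\ind_{\{h>2^k\}}+\eta^{-1}e_k^2$. By \eqref{spec}, and \eqref{R} with $\eps=\eta^2$,
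$$
\int e_k\,d\mu\le3\eta\,\mu(h>2^k)+C_\eta t^{q/2}\|\nabla h_k\|_q^q .
$$
Summing over $k$ gives $\|e\|_q^q\le6\cdot4^q\eta\|h\|_q^q+C_\eta t^{q/2}\|\nabla h\|_q^q$.

Now let $e'=(P_th-h)_+$. Then $P_th=(h-e)+e'$, and both terms are non-negative. Hence
$$
\|e'\|_q^q\le\|P_th\|_q^q-\|h-e\|_q^q\le\|h\|_q^q-\|h-e\|_q^q\le q\|h\|_q^{q-1}\|e\|_q .
$$
Since $\eta$ is arbitrary, Young's inequality yields $(W_q)$.
\end{proof}

\begin{lem}\label{props}
\begin{itemize}
\item[1.] $(W_q)$ implies $(W_p)$ for $q<p<\infty$, and it is a bi-Lipschitz invariant.
\item[2.] For $q\ge2$, $(W_q)$ and \eqref{R} hold with constants independent of $M$.
\item[3.] $(D)$ and $(P_q)$ imply $(W_q)$.
\end{itemize}
\end{lem}
\begin{proof}
We work with \eqref{R}. Its invariance is clear from the definition of $K_t$ as an infimum. The monotonicity follows from $t^{q/2}|\nabla h|^q\le\eta\ind_{\{h>0\}}+C_\eta t^{p/2}|\nabla h|^p$. Together with $K_t(h)\le t\|\nabla h\|_2^2$, this proves item 2.

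For item 3 we may suppose $q<2$. Take a covering by balls $B_i$ of radius $\rho$ with bounded overlap, and a subordinate partition of unity $(\chi_i)$ with $|\nabla\chi_i|\le C/\rho$. For $h\in\HH_q$ let $g=\sum h_{B_i}\chi_i$. Then $0\le g\le1$, $\|\nabla g\|_2^2\le C\rho^{-2}\mu(h>0)$, and
$$
\|h-g\|_2^2\le\|h-g\|_q^q\le\sum_i\int_{B_i}|h-h_{B_i}|^q\,d\mu\le C\rho^q\|\nabla h\|_q^q .
$$
Choose $\rho^2=Ct/\eps$.
\end{proof}

\begin{lem}\label{FKlem}
Assume $(D)$, and either $(P_q)$ or both $(UE)$ and $(W_q)$. Then there are $C,\beta>0$ such that, for every ball $B$ of radius $R$ and every $\psi\in W^1_q$ vanishing outside $B$,
\begin{equation}\label{FK}
\|\psi\|_q^q\le C\Big(\frac{\mu(\psi\ne0)}{\mu(B)}\Big)^{\beta}\big(R^q\|\nabla\psi\|_q^q+\|\psi\|_q^q\big).
\end{equation}
\end{lem}
\begin{proof}
It is classical (\cite[Theorem 5.1]{HK}, \cite[Chapter 5]{SC}) that $(D)$ and $(P_q)$ imply, for some $\kappa>1$ and all such $\psi$,
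$$\|\psi\|_{\kappa q}^q\le C\mu(B)^{\frac1\kappa-1}\big(R^q\|\nabla\psi\|_q^q+\|\psi\|_q^q\big).$$
H\"older's inequality then gives \eqref{FK}.

In the second case let $\Omega=\{\psi\neq0\}$ and $v=\mu(\Omega)/\mu(B)$. There are $C_0,\nu>0$ such that $p_t\le C_0(R/\sqrt t)^\nu/\mu(B)$ on $B\times B$ for $t\le R^2$. If $4C_0v>1$, then \eqref{FK} is trivial. Otherwise take $\sqrt t=(4C_0v)^{1/\nu}R$. Then $\|\ind_\Omega P_t\psi\|_q\le\frac14\|\psi\|_q$, and $(W_q)$ with $\eps=\frac14$ gives $\|\psi\|_q\le C\sqrt t\|\nabla\psi\|_q$.
\end{proof}

\section{Ledoux's inequality}

\subsection{From symmetrization to Ledoux's inequality}\label{toled}
Since $|\nabla f|^{q**}(\sigma)\le\|\nabla f\|_q^q/\sigma$, we have $\GG_{q,1}f(s)\le qs^{-1/q}\|\nabla f\|_q$. Thus $(S_{q,1})$ gives
$$\int_0^s(f^*)^l\le C\|\nabla f\|_q^q\|f\|_{\BB}^{l-q}.$$
Letting $s\to\infty$, we obtain the inequality of Theorem \ref{T2}(iii) for $p=q$.

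\subsection{Necessity of $(W_q)$}
\begin{prop}\label{nec}
Condition {\rm(iv)} of Theorem \ref{T2} implies $(W_q)$.
\end{prop}
\begin{proof}
By Lemma \ref{props} we may assume $q<2$. We prove \eqref{R}. Fix $h\in\HH_q$ and $t>0$, and put $V=\mu(h>0)$ and $\gamma=|\alpha|/2<m$. The function $h$ need not lie in $\BB$. We will subtract from it a correction with small gradient so that it does.

Let $\Pi_T=I-(I-J_T)^m$. Its norm on each $L_p$ is at most $2^m$. Its spectral multiplier at $\lambda\ge0$ lies between $0$ and $\min(1,m/(1+T\lambda))$. Hence
\begin{equation}\label{Pi}
\|\nabla\Pi_Tv\|_2\le\min\big(\|\nabla v\|_2,\ mT^{-1/2}\|v\|_2\big),\qquad\int_0^\infty\|\nabla\Pi_Tv\|_2^2\,dT\le m^2\|v\|_2^2 .
\end{equation}
Given $\delta>0$, we can therefore choose $T\in[t,e^{m^2/\delta^2}t]$ with $T\|\nabla\Pi_Th\|_2^2\le\delta^2V$.

\emph{The construction.} Let $N=4^{m+1}$, $T_j=N^jT$ and $\lambda_j=N^{-j\gamma}$. Starting from $v_0=h$, define
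$$
v_{j+1}=\max\big(-\lambda_{j+1},\min(\Pi_{T_j}v_j,\lambda_{j+1})\big),\qquad g_j=\Pi_{T_j}v_j-v_{j+1}.
$$
Then $\|v_j\|_\infty\le\lambda_j$, $\|g_j\|_\infty\le2^m\lambda_j$ and $\|v_j\|_1\le2^{mj}V$. The two series in
$$
f:=\sum_{j\ge0}(I-J_{T_j})^mv_j=h-\sum_{j\ge0}g_j
$$
converge uniformly.

\emph{The Besov norm of $f$.} The identity $J_\tau(I-J_{T_j})=\frac{T_j}\tau J_{T_j}(I-J_\tau)$ gives
$$
\|A_\tau f\|_\infty\le2^m\sum_j(T/T_j)^\gamma\min(1,T_j/\tau)^m\le C(T/\tau)^\gamma .
$$
Since $\gamma(l-q)=q/2$, it follows that $\|f\|_{\BB}^{l-q}\le CT^{q/2}$.

\emph{The gradient of $f$.} Chebyshev's inequality gives $\mu(g_j\ne0)\le C2^{mj}V/\lambda_j$. Truncation does not increase the Dirichlet integral. So by \eqref{Pi} and induction,
\begin{equation}\label{gj}
\|\nabla g_j\|_2^2\le\|\nabla\Pi_{T_j}v_j\|_2^2\le\min\big(m^2\lambda_j2^{mj}V/T_j,\ \delta^2V/T\big).
\end{equation}
By H\"older's inequality, the first bound gives
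$$T^{q/2}\|\nabla g_j\|_q^q\le C2^{mj}\lambda_j^{q-1}N^{-jq/2}V\le C2^{-jq}V.$$
The second gives $\sqrt T\|\nabla g_j\|_q\le C_j\delta V^{1/q}$, with $C_j$ depending only on $j,q,\alpha$. Hence
$$
\sqrt T\sum_j\|\nabla g_j\|_q\le\omega(\delta)V^{1/q},\qquad\omega(\delta)=\sum_j\min(C2^{-j},C_j\delta),
$$
and $\omega(\delta)\to0$ as $\delta\to0$. Moreover $f$ is a uniform limit of bounded functions that vanish outside sets of finite measure. So $f\in\FF_q$, and (iv) gives, for $\eta>0$,
\begin{equation}\label{small}
\mu(|f|>\eta)\le C\eta^{-l}\big(T^{q/2}\|\nabla h\|_q^q+\omega(\delta)^qV\big).
\end{equation}

\emph{Conclusion.} Choose $k=k(\eta)$ with $2^m\sum_{j\ge k}\lambda_j\le\eta$, and put $g=\varphi_{2\eta,1+2\eta}(\sum_{j<k}g_j)$. By \eqref{gj}, $t\|\nabla g\|_2^2\le k^2\delta^2V$. At points where $|f|\le\eta$ we have $|h-\sum_{j<k}g_j|\le2\eta$, and therefore $|h-g|\le4\eta\ind_{\{h>0\}}$. Elsewhere $|h-g|\le1$. By \eqref{small},
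$$
K_t(h)\le\big(16\eta^2+k^2\delta^2+C\eta^{-l}\omega(\delta)^q\big)V+C_{\eta,\delta}\,t^{q/2}\|\nabla h\|_q^q .
$$
Choosing first $\eta$ and then $\delta$ small, we obtain \eqref{R}.
\end{proof}

\begin{rem}
For $q>1$ it is enough to assume (iv) on $W^1_q\cap\BB$. Indeed $\|g_j\|_q^q\le C\lambda_j^{q-1}2^{mj}V$, so $f\in W^1_q$ if $N$ is taken larger.
\end{rem}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

In this section $M$ satisfies $(W_q)$ and $f\in\FF_q$. By homogeneity we assume $\|f\|_{\BB}=1$. We write
$$F=|f|^l,\qquad G=|\nabla f|^q,\qquad n(u)=\mu(|f|>u).$$
To a level $u>0$ we attach the time $t=t(u)$ defined by $t^{\alpha/2}=u/4$. Then
$$\|A_tf\|_\infty\le u/4,\qquad t^{q/2}=(u/4)^{q-l}.$$
For $c\ge4$ let $Z=Z(u,c)=\{A_t(|f|-cu)_+>u/4\}$. Since $A_t$ is a contraction on $L_1$,
\begin{equation}\label{Z}
\mu(Z)\le\frac4u\int(|f|-cu)_+\,d\mu=\frac4u\int_{cu}^\infty n(v)\,dv .
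\end{equation}

\begin{lem}\label{level}
Let $u\le a<b$, let $\chi:M\to[0,1]$ be Lipschitz, and let $h=\chi\,\varphi_{a,b}(|f|)$. For every $\eps>0$,
$$
\mu(\{h=1\}\setminus Z)\le\eps\,\mu(h>0)+C_{\eps,c}\,u^{q-l}\|\nabla h\|_q^q .
$$
\end{lem}
\begin{proof}
The functions $h_\pm=\chi\varphi_{a,b}(\pm f)\in\HH_q$ are positive on disjoint sets and add up to $h$. By symmetry it suffices to treat $h_+$. We have
$$
f+(|f|-cu)_+\ge(c+1)u\,h_+-cu,
$$
because the left-hand side is at least $u$ where $h_+>0$, and at least $-cu$ everywhere. Apply $A_t$ and use $A_t1\le1$. Outside $Z$ we get $u/2\ge(c+1)uA_th_+-cu$, that is, $A_th_+\le1-\frac1{2(c+1)}$. Hence
$$
\mu(\{h_+=1\}\setminus Z)\le4(c+1)^2\|h_+-A_th_+\|_2^2 .
$$
We conclude by \eqref{spec} and \eqref{R}.
\end{proof}

The next lemma produces the exponent $l$.

\begin{lem}\label{self}
For all $s>0$, $F^{**}(s)\le C\big(F^*(s)+G^{**}(s)\big)$. The constant depends only on $q$, $\alpha$ and the constants in \eqref{R}.
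\end{lem}
\begin{proof}
Fix $u_0>f^*(s)$, so that $n(u_0)\le s$.

We first show that $n(u)=O(u^{-l})$ as $u\to\infty$. We have $f_u\in W^1_q$ and $|A_tf_u|\le2u$ for $t=t(u)$. Hence $|f_{3u}|\le|f_u-A_tf_u|$. By \eqref{At}, $(W_q)$ also holds with $A_t$ in place of $P_t$. So for $u\ge u_0$,
$$
\|f_{3u}\|_q\le3^{-l/q}\|f_u\|_q+Cu^{1-l/q}\|\nabla f_{u_0}\|_q .
$$
Thus $y(u)=u^{l/q-1}\|f_u\|_q$ satisfies $y(3u)\le y(u)/3+C\|\nabla f_{u_0}\|_q$, and it is bounded on $[u_0,\infty)$. The claim follows from $n(2u)\le u^{-q}\|f_u\|_q^q$.

Now Lemma \ref{level} with $\chi=1$, $a=u$, $b=2u$, together with \eqref{Z}, gives
\begin{equation}\label{good}
n(2u)\le\eps\,n(u)+C_{\eps,c}\,u^{-l}\int_{\{u<|f|<2u\}}G\,d\mu+\frac4u\int_{cu}^\infty n(v)\,dv .
\end{equation}
Let $\nu=(l-1)/2$ and $N>0$, and put $\omega(u)=u^\nu\min(u,N)^\nu$. By the claim, $I=\int_{u_0}^\infty n\omega\,du$ is finite. Multiply \eqref{good} by $\omega(u)$ and integrate over $u>u_0$.

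Since $\omega(v/2)\ge2^{1-l}\omega(v)$, the left-hand side gives at least $2^{-l}I-su_0^l$. Since $\omega(u)\le u^{l-1}$, the gradient term gives at most $C_{\eps,c}\int_{\{|f|>u_0\}}G\,d\mu\le C_{\eps,c}\,sG^{**}(s)$. Since $\omega(u)\le(u/v)^\nu\omega(v)$ for $u\le v$, the last term gives at most
$$
4\int_{cu_0}^\infty n(v)\int_0^{v/c}\omega(u)\frac{du}u\,dv\le\frac4{\nu c^\nu}\,I .
$$
Take $\eps=2^{-l-2}$, and $c$ so large that $4/(\nu c^\nu)\le2^{-l-2}$. Then $I\le Cs(u_0^l+G^{**}(s))$. Letting $N\to\infty$, we get
$$
sF^{**}(s)\le su_0^l+l\int_{u_0}^\infty u^{l-1}n(u)\,du\le Cs\big(u_0^l+G^{**}(s)\big).
$$
Finally let $u_0$ decrease to $f^*(s)$.
\end{proof}

\noindent\textbf{A reduction.} Fix $s>0$. If $F^*(s)\le G^{**}(s)$, then Lemma \ref{self} and \eqref{disc} give $(S_{q,r})$ at $s$, for every $r$. So assume $F^*(s)>G^{**}(s)$, and from now on put
$$u=f^*(s)/4>0.$$
Lemma \ref{self} gives $F^{**}(s)\le Cu^l$. Thus $(S_{q,r})$ will follow from
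\begin{equation}\label{goal}
u^{l/q}\le C\,\GG_{q,r}f(s).
\end{equation}
Also $n(cu)\le s$, so $\int(|f|-cu)_+\,d\mu\le(cu)^{1-l}sF^{**}(s)$. By \eqref{Z},
\begin{equation}\label{Zs}
\mu(Z)\le C_1c^{1-l}s,
\end{equation}
where $C_1$ does not depend on $c$.

\begin{proof}[Proof of Theorem \ref{T2}]
We first prove that (i) implies (ii). Choose $c$ so that \eqref{Zs} gives $\mu(Z)\le s/4$. Let $b_j=\max(f^*(2^js),u)$. Then $b_0=4u$, and $b_j=u$ for large $j$.

Suppose $b_{j+1}<b_j$. Then $b_j=f^*(2^js)$, so $\mu(|f|\ge b_j)\ge2^js$. Also $n(b_{j+1})\le2^{j+1}s$. Lemma \ref{level} with $\chi=1$, $a=b_{j+1}$, $b=b_j$ and $\eps=1/8$ gives
$$
2^js\le\frac s4+\frac{2^js}4+\frac{Cu^{q-l}}{(b_j-b_{j+1})^q}\,2^{j+1}s\,G^{**}(2^{j+1}s).
$$
So $b_j-b_{j+1}\le Cu^{1-l/q}G^{**}(2^{j+1}s)^{1/q}$ for every $j\ge0$. Summing and using \eqref{disc}, we get $3u\le Cu^{1-l/q}\GG_{q,1}f(s)$. This is \eqref{goal} with $r=1$.

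By Lemma \ref{props}, (i) implies $(W_p)$, hence $(S_{p,1})$, for every $p\in[q,\infty)$. Section \ref{toled} then gives (iii). The same section and Chebyshev's inequality show that each of (ii) and (iii) implies (iv). By Proposition \ref{nec}, (iv) implies (i). The invariance is in Lemma \ref{props}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{props} and \ref{FKlem}, $M$ satisfies $(D)$, $(W_q)$ and \eqref{FK}. We use only these three properties, and we prove \eqref{goal} with $r=\infty$.

Let $\lambda>G^{**}(s)^{1/q}$. It suffices to bound $\lambda^qu^{-l}$ from below by a positive constant. Put $R=u/\lambda$ and $\Gamma=\lambda^{-q}G\,\ind_{\{G>\lambda^q\}}$. Since $\mu(G>\lambda^q)\le s$,
$$
\int\Gamma\,d\mu\le s,\qquad R^qu^{-q}G\le1+\Gamma .
$$
Cover $M$ by balls $B$ of radius $R$ so that no point lies in more than $N_0$ of the balls $3B$. Here $N_0$ depends only on $C_d$.

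\emph{Step 1.} We claim that there is $\delta>0$, depending only on $q$, $N_0$ and the constants in \eqref{FK}, such that
\begin{equation}\label{DG}
\mu(2B\cap\{|f|>2u\})\le\delta\mu(2B)\quad\Longrightarrow\quad\mu(B\cap\{|f|>3u\})\le\frac1{4N_0}\int_{2B}\Gamma\,d\mu .
\end{equation}
Let $B_j=(1+2^{-j})B$, $k_j=(3-2^{-j})u$ and $v_j=\mu(B_j\cap\{|f|>k_j\})/\mu(2B)$. Let $\chi_j$ be a cut-off equal to $1$ on $B_{j+1}$ and to $0$ outside $B_j$, with $|\nabla\chi_j|\le2^{j+1}/R$. The function $\psi=\chi_j\varphi_{k_j,k_{j+1}}(|f|)$ satisfies $R^q|\nabla\psi|^q\le C2^{jq}(1+\Gamma)\ind_{\{\psi>0\}}$. So \eqref{FK} on $2B$ gives
$$
v_{j+1}\le C2^{jq}v_j^\beta\Big(v_j+\frac1{\mu(2B)}\int_{2B}\Gamma\,d\mu\Big).
$$
Suppose that the conclusion of \eqref{DG} fails. Then the last bracket is at most $(1+4N_0)v_j$, so $v_{j+1}\le C2^{jq}v_j^{1+\beta}$ for all $j$. If $v_0\le\delta$ and $\delta$ is small, induction gives $v_j\le\delta2^{-jq/\beta}$. Then $\mu(B\cap\{|f|>3u\})=0$, which is a contradiction.

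\emph{Step 2.} Call $B$ bad if the hypothesis of \eqref{DG} fails. Choose $c$ so that \eqref{Zs} gives $\mu(Z)\le\delta s/(8N_0)$. For a bad ball apply Lemma \ref{level} with $a=u$, $b=2u$ and $\eps=\delta/(4C_d)$. Take $\chi=1$ on $2B$ and $\chi=0$ outside $3B$, with $|\nabla\chi|\le1/R$. We obtain
$$
\delta\mu(2B)\le\mu(2B\cap Z)+\frac\delta4\mu(2B)+C_2\lambda^qu^{-l}\int_{3B}(1+\Gamma)\,d\mu .
$$
Suppose that $C_2\lambda^qu^{-l}\le\delta/(8N_0C_d)$. Then
$$
\frac\delta2\mu(2B)\le\mu(2B\cap Z)+\frac\delta{8N_0}\int_{3B}\Gamma\,d\mu .
$$
Summing, we see that the bad balls have total measure at most $s/2$. By \eqref{DG}, the other balls contribute at most $s/4$ to $n(3u)$. So $n(3u)<s$, which contradicts $3u<f^*(s)$. Hence $C_2\lambda^qu^{-l}>\delta/(8N_0C_d)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
If $(W_q)$ holds, so does \eqref{FK}, by Lemma \ref{FKlem}. The last proof then gives \eqref{main}, which implies the other two inequalities. Conversely, by Lemma \ref{norms} each of the three inequalities gives $f^*(s)\le Cs^{-1/l}\|\nabla f\|_q^\theta\|f\|_{\BB}^{1-\theta}$. This is condition (iv) of Theorem \ref{T2}. The last assertion follows from Lemma \ref{props}.
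\end{proof}

\section{A symmetrization inequality on every manifold}

The following estimate replaces $(P'_\infty)$ on an arbitrary manifold.

\begin{lem}\label{univ}
There is an absolute constant $C$ such that, for all $h\in W^1_2$ and $s,t>0$,
$$(h-P_th)^{**}(s)\le C\sqrt t\;\GG_{2,2}h(s).$$
\end{lem}
\begin{proof}
Let $\mu(E)\le s$, $w_\tau=P_\tau\ind_E$ and $G=|\nabla h|^2$. Then
$$
\int_E(h-P_th)\,d\mu=\int_0^t\!\!\int\nabla h\cdot\nabla w_\tau\,d\mu\,d\tau .
$$
For $k\ge0$ let $D_k=\{(\tau,x):0<\tau<t,\ 4^{-k-1}<w_\tau(x)\le4^{-k}\}$. Write the product measure of $D_k$ as $4^k\pi_kts$. Since $\int w_\tau\,d\mu\le s$, we have $\sum_k\pi_k\le4$.

Let $\Phi(v)=\int_0^v\min(a,4^{-k})\,da$. Then $\frac d{d\tau}\int\Phi(w_\tau)\,d\mu=-\int_{\{w_\tau\le4^{-k}\}}|\nabla w_\tau|^2d\mu$. Hence
$$
\iint_{D_k}|\nabla w_\tau|^2\le\int\Phi(\ind_E)\,d\mu\le4^{-k}s .
$$
For any $D\subset M$ and $\sigma>0$ we have $\int_DG\,d\mu\le(\mu(D)+\sigma)G^{**}(\sigma)$. Applying this to the time slices of $D_k$ with $\sigma=2^ks$, we get
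$$
\iint_{D_k}G\le ts\,(4^k\pi_k+2^k)\,G^{**}(2^ks).
$$
Two applications of the Cauchy--Schwarz inequality now give
$$
\Big|\int_E(h-P_th)\,d\mu\Big|\le s\sqrt t\sum_k(\pi_k+2^{-k})^{\frac12}G^{**}(2^ks)^{\frac12}\le s\sqrt{6t}\Big(\sum_kG^{**}(2^ks)\Big)^{\frac12}.
$$
To conclude, split $E$ according to the sign of $h-P_th$, take the supremum over $E$, and use \eqref{disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $f\in\FF_q$ with $\|f\|_{\BB}=1$. By \eqref{At}, Lemma \ref{univ} holds with $A_t$ in place of $P_t$, with a constant depending on $m$. For $u>0$ we have $f_u\in W^1_2$ and $\GG_{2,2}f_u\le\GG_{q,2}f$. For all $t>0$ we also have
$$|f|\le|f_u-A_tf_u|+2u+t^{\alpha/2}.$$
Letting $u\to0$, we find $f^*(s)\le C\sqrt t\,\GG_{q,2}f(s)+t^{\alpha/2}$. Minimizing over $t$ gives $f^*(s)\le C(\GG_{q,2}f(s))^\theta$. By Lemma \ref{props}, Lemma \ref{self} applies with a constant depending only on $q$ and $\alpha$. Together with \eqref{disc}, it yields $(S_{q,2})$.
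\end{proof}

\section{Proof of Theorem \ref{T4}}

Recall that $(P'_p)$ holds on every complete manifold for $2\le p<\infty$. This follows by duality from the bound $\|\nabla P_t\|_{p'\to p'}\le C/\sqrt t$, $1<p'\le2$, of \cite{CD}; see \cite[Lemma 3.2]{B}.

\subsection{Proof of (a)}
We take a manifold of exponential growth, on which Brownian motion escapes at linear speed. We then shorten distances along a channel of finite volume. This restores $(P'_\infty)$ and hardly changes the two sides of \eqref{badr}.

Let $\mathbb T=\mathbb R/\pi\mathbb Z$, and let $|y|$ be the distance from $y\in\mathbb T$ to $0$. Put $\kappa=1/40$ and
$$
a_0(x)=(1+\kappa^2x^2)^{-\frac14},\quad\delta(x)=\cosh^{-4}x,\quad a(x,y)=\Big(\frac{\sin^2y+\delta(x)a_0(x)^{1/\kappa}}{\sin^2y+\delta(x)}\Big)^{\kappa}.
$$
Direct computation gives
\begin{equation}\label{a}
a_0=a(\cdot,0)\le a\le1,\qquad a^{-2}\le C|y|^{-\frac1{10}},\qquad|\partial_x\log a|\le\tfrac18,\qquad|\partial_y\log a|\le|y|^{-1}.
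\end{equation}
Let $b=a^{-1}\cosh x$, and give $M=\mathbb R\times\mathbb T\times\mathbb T$ the metric $a^2dx^2+dy^2+b^2dz^2$. The function $\ell(x)=\int_0^xa_0$ is proper and $1$-Lipschitz on $M$, so $M$ is complete. We have $d\mu=\cosh x\,dx\,dy\,dz$ and
$$
\Delta=a^{-2}\big(\partial_x^2+(\tanh x-2\partial_x\log a)\partial_x\big)+\partial_y^2+b^{-2}\partial_z^2 .
$$

\emph{The inequalities fail.} The function $\Lambda=\cosh^{-1/2}x$ satisfies $\Lambda''+\Lambda'\tanh x\le-\Lambda/4$ and $|\Lambda'|\le\Lambda/2$. By \eqref{a}, $\Delta\Lambda\le-\Lambda/8$, and so $P_t\Lambda\le e^{-t/8}\Lambda$. For $L\ge2$ let $f=(L-|x|)_+$. Since $f\le Le^{L/2}\Lambda$, we have $\|P_tf\|_\infty\le L\min(1,e^{L/2-t/8})$. Therefore
$$\|f\|_{\Bh}^{1-\theta}\le CL^{(1+|\alpha|/2)(1-\theta)}=CL^{1-\theta/2}.$$
Next, $|\nabla f|=a^{-1}\ind_{\{|x|<L\}}$. Outside the channel $\{\sin^2y<\delta(x)\}$ we have $a\ge1/2$. The integral of $a^{-q}$ over the channel is at most $C\int a_0^{-q}(\cosh x)^{-1}dx<\infty$. Hence $|\nabla f|^{q**}(\sigma)\le C\min(1,e^L/\sigma)$ for $\sigma\ge1$, and $\GG_{q,r}f(1)\le CL^{1/r}$. Finally, $f^*(1)\ge L-1$.

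So $(S_{q,r})$ would give $L-1\le CL^{1-\theta/2+\theta/r}$, and \eqref{badr} would give the same with $r=\infty$. For $r>2$ this is false when $L$ is large.

\emph{$(P'_\infty)$ holds.} Let $(X,Y,Z)$ be the diffusion generated by $\Delta$, started at any point. Then $\xi=(X,Y)$ is itself a diffusion, and $Y$ is a Brownian motion on $\mathbb T$. We have $\EE|Y_s|^{-1/10}\le C(1+s^{-1/20})$. So \eqref{a} gives $\EE\int_0^ta^{-2}(\xi_s)\,ds\le C(t+\sqrt t)$. In particular, there is no explosion. By It\^o's formula and Doob's inequality, for any stopping time $\zeta\le t$ and any $\phi$ with $|\phi'|,|\phi''|\le1$,
\begin{equation}\label{ito}
\EE\sup_{s\le\zeta}|\phi(X_s)-\phi(X_0)|\le C\Big(\EE\int_0^\zeta\frac{\phi'(X_s)^2}{a(\xi_s)^2}\,ds\Big)^{\frac12}+C(t+\sqrt t).
\end{equation}
Taking $\phi(x)=x$ gives
\begin{equation}\label{X}
\EE\sup_{s\le t}|X_s-X_0|\le C(t+t^{1/4}).
\end{equation}

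Let $d_0$ be the distance of the metric $a^2dx^2+dy^2$, and let $D_t=\sup_{s\le t}d_0(\xi_0,\xi_s)$. We claim that there is $K$ such that, for all starting points and all $t>0$,
\begin{equation}\label{exit}
\mathbb P(D_t\ge K\sqrt t)\le\tfrac12 .
\end{equation}
Travelling along $y=0$ shows that $d_0(\xi_0,\xi_s)\le|Y_0|+|Y_s|+|\ell(X_s)-\ell(X_0)|$. Fix a large constant $K_0$ and consider three cases.
\begin{itemize}
\item[1.] $t\ge1$. Since $|\ell(x)-\ell(x')|\le C|x-x'|^{1/2}$, \eqref{X} gives $\EE D_t\le C\sqrt t$.
\item[2.] $t\le1$ and $|Y_0|\le K_0\sqrt t$. Since $\ell'\le a$, \eqref{ito} with $\phi=\ell$ gives $\EE D_t\le C\sqrt t$.
\item[3.] $t\le1$ and $|Y_0|>K_0\sqrt t$. Then $t\le(\pi/2K_0)^2$. Let $Q$ be the box $\{|x-X_0|<1,\ |y-Y_0|<|Y_0|/2\}$, and let $\zeta$ be the minimum of $t$ and the exit time from $Q$. For $K_0$ large, \eqref{X} and Doob's inequality for $Y$ give $\mathbb P(\zeta<t)\le1/4$. By \eqref{a}, $a\sim a(\xi_0)$ on $Q$. So \eqref{ito} with $\phi(x)=a(\xi_0)x$ gives $\EE D_\zeta\le C\sqrt t$.
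\end{itemize}
In each case \eqref{exit} follows from Markov's inequality. The strong Markov property then gives $\mathbb P(D_t\ge jK\sqrt t)\le2^{-j}$ for all $j\ge1$. Hence $\EE D_t\le C\sqrt t$.

Let $b_*=\min_{s\le t}b(\xi_s)$. Conditionally on $\xi$, the increment $Z_t-Z_0$, lifted to $\mathbb R$, is a centred Gaussian variable of variance at most $2t/b_*^2$. Join the two endpoints of the path by moving in $z$ at a point where $b=b_*$. This shows that their distance in $M$ is at most $3D_t+b_*|Z_t-Z_0|$. The expectation of this quantity is at most $C\sqrt t$, and $(P'_\infty)$ follows. \qed

\subsection{Proof of (b)}
The last two examples are surfaces $\mathbb R\times S^1$ with a metric $dx^2+w(x)^2d\vartheta^2$. All such surfaces are complete. Suppose that $h=h(x)\in L_2$ equals $0$ on an interval $I_0$ and $1$ on an interval $I_1$. If $I$ is an interval containing both, then
\begin{equation}\label{low}
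K_t(h)\ge c\,\min\Big(\int_{I_0}w,\ \int_{I_1}w,\ t\Big/\!\int_Iw^{-1}\Big).
\end{equation}
Indeed, $g=J_th$ depends only on $x$. Either $|h-g|\ge1/3$ throughout $I_0$ or throughout $I_1$, or else $g$ varies by at least $1/3$ on $I$. In the last case $\frac19\le\int_I g'^2w\int_Iw^{-1}$.

Take $w(x)=\exp\int_0^{|x|}k(s)\frac{ds}s$, where $k$ is smooth, $0\le k\le1$, and $k=0$ on $[0,1]$. On $(0,\infty)$ the function $w\ge1$ is non-decreasing and $w(x)/x$ is non-increasing. Let $k$ be alternately $0$ and $1$ on sufficiently long intervals. In this way we can arrange that
\begin{equation}\label{osc}
w(R)\ge R/\log R\ \text{ for arbitrarily large }R,\qquad w(S)\le\log S\ \text{ for arbitrarily large }S .
\end{equation}

\emph{The positive assertions.} Each region $|x-x_0|\le(1+|x_0|)/2$ is uniformly bi-Lipschitz to a piece of a flat cylinder of radius $w(x_0)$. It follows that, for $\xi=(x,\vartheta)$,
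\begin{equation}\label{vol}
\mu(B(\xi,\rho))\sim\rho\,\min(\rho,w(|x|+\rho)).
\end{equation}
(For $\rho>(1+|x|)/2$, the lower bound comes from a smaller ball centred at distance $\rho/2$ further out.) This gives $(D)$. We claim that for all $f\in C_0^\infty$ and $\rho>0$,
\begin{equation}\label{strong}
\int_M\frac1{\mu(B(\xi,\rho))}\int_{B(\xi,\rho)}|f(\xi)-f(\zeta)|\,d\mu(\zeta)\,d\mu(\xi)\le C\rho\|\nabla f\|_1 .
\end{equation}
Take a covering as in Section 2 by balls $B_i$ of radius $\rho$ and centres $(x_i,\vartheta_i)$. The left-hand side of \eqref{strong} is at most $C\sum_i\int_{2B_i}|f-f_{2B_i}|\,d\mu$. If $\rho\le c(1+|x_i|)$ with $c$ small, the Poincar\'e inequality of the flat cylinder bounds the $i$-th term by $C\rho\int_{CB_i}|\nabla f|\,d\mu$. The other terms add up to at most $C\int_{\{|x|\le C\rho\}}|f|\,d\mu$. Integrating outwards and using the monotonicity of $w$, we get
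$$w(x)|f(x,\vartheta)|\le\int_{\mathbb R}|\partial_xf(x',\vartheta)|\,w(x')\,dx'.$$
So these terms also contribute at most $C\rho\|\nabla f\|_1$. This proves \eqref{strong}.

Let $\Omega$ be an open subset of a ball $B$ of radius $R$, and let $\rho=CR(\mu(\Omega)/\mu(B))^{1/2}$ with $C$ large. By \eqref{vol}, $\mu(B(\xi,\rho))\ge2\mu(\Omega)$ for all $\xi\in B$. For $\psi\in C_0^\infty(\Omega)$, \eqref{strong} applied to $\psi^2$ therefore gives
$$\|\psi\|_2^2\le CR^2\,\frac{\mu(\Omega)}{\mu(B)}\,\|\nabla\psi\|_2^2.$$
By Grigor'yan's theorem \cite{G}, this relative Faber--Krahn inequality implies $(UE)$. Under $(D)$ we also have $P_t1=1$. Now $(D)$ and $(UE)$ give
$$
p_t(\xi,\cdot)\le C\sum_{j\ge0}e^{-c4^j}\frac{\ind_{B(\xi,2^j\sqrt t)}}{\mu(B(\xi,2^j\sqrt t))}.
$$
This yields $(P'_\infty)$ directly, and $(P'_1)$ by \eqref{strong}.

\emph{Failure of $(P'_p)$ for $1<p<2$.} Take $R$ and $S\ge2R$ as in \eqref{osc}. Let $h=h(x)$ equal $1$ on $[1,S/2]$ and $0$ outside $[0,S]$, and be affine on the two remaining intervals. Then $\|\nabla h\|_p^p\le C+CS^{1-p}\log S\le C$. If $(P'_p)$ held, we would have, for all $\tau>0$,
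$$\|h-P_\tau h\|_2^2\le\|h-P_\tau h\|_p^p\le C\tau^{p/2}.$$
For $\lambda\ge0$ we have $\frac{t\lambda}{1+t\lambda}\le Ct\int_t^\infty(1-e^{-\tau\lambda})^2\tau^{-2}d\tau$. As $p<2$, the spectral theorem would then give $K_t(h)\le Ct^{p/2}$, with $C$ independent of $R$ and $S$.

On the other hand, $w(x)\ge x/\log R$ on $[1,R]$, so $\int_{-R}^Rw^{-1}\le C\log^2R$. Apply \eqref{low} with $I_0=[-R,-1]$, $I_1=[1,R]$ and $t=R$. It gives $K_R(h)\ge cR/\log^2R$, a contradiction for large $R$. \qed

\subsection{Proof of (c)}
Take $w(x)=(\sin^2x+\cosh^{-2}x)^{1/2}$. For an integer $k\ge1$ let $\rho=e^{-k\pi}$. Let $h=h(x)$ equal $1$ on $[k\pi+\rho,(k+1)\pi-\rho]$ and $0$ outside $[k\pi,(k+1)\pi]$, and be affine on the two remaining intervals. Then $\mu(h>0)\le C$ and $\|\nabla h\|_q^q\le C\rho^{2-q}$. Also $\int_{k\pi-2}^{k\pi+2}w^{-1}\le Ck$.

Apply \eqref{low} with $I_0=[k\pi-2,k\pi-1]$, $I_1=[k\pi+1,k\pi+2]$ and $t=k$. It gives $K_k(h)\ge c>0$. So \eqref{R} would imply
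$$c\le C\eps+C_\eps k^{q/2}e^{-k\pi(2-q)}.$$
For $q<2$ this is false when $\eps$ is small and $k$ is large. By Lemma \ref{restr}, $(W_q)$ fails. \qed

\end{document}
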